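\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{Remark}{Remark}

\begin{document}
\title{Real Subspaces and Complex Symmetric Partial Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Wogen proved that a partial isometry $T$ is complex symmetric precisely when its compression to its initial space is. We give a short proof of their theorem. If $K$ is a conjugation for the compression, then the vectors $x+TKx$ have real inner products, and orthonormalizing them leads directly to a symmetric matrix for $T$.
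\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Garcia and Wogen \cite{CSPI} that determines which partial isometries are complex symmetric. The harder implication comes from one inner product identity, used twice, and a choice of orthonormal basis.

We first fix our terminology. Throughout, $\h$ is a complex Hilbert space of any dimension, inner products are linear in the first variable, and $B(\h)$ is the algebra of bounded operators on $\h$.

\begin{Definition}
A conjugate-linear map $C:\h\to\h$ is a \emph{conjugation} if $C^2=I$ and $\inner{Cx,Cy}=\inner{y,x}$ for all $x,y\in\h$.
\end{Definition}

\begin{Definition}
Given a conjugation $C$, an operator $T\in B(\h)$ is \emph{$C$-symmetric} if $CT=T^*C$. An operator that is $C$-symmetric for some $C$ is \emph{complex symmetric}.
\end{Definition}

Let $T\in B(\h)$ be a partial isometry, so that $P=T^*T$ is the orthogonal projection onto the \emph{initial space}
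\begin{equation*}
	\h_1=(\ker T)^{\perp}=\ran T^*.
\end{equation*}
The \emph{compression} of $T$ to $\h_1$ is the operator $A=PT|_{\h_1}\in B(\h_1)$.

In \cite{SNCSO}, Garcia and Wogen showed that $T$ is complex symmetric if $\ker T$ and $\ker T^*$ have the same dimension and this dimension is at most one. They also showed that these two dimensions do not decide the matter in general. The complete answer is \cite[Thm.~2]{CSPI}:

\begin{Theorem}[Garcia--Wogen]\label{TheoremMain}
A partial isometry $T\in B(\h)$ is complex symmetric if and only if its compression $A$ to its initial space is complex symmetric.
\end{Theorem}

The original proof obtains the symmetry of $A$ from a theorem on Aluthge transforms \cite{ATCSO} and a lemma on zero direct summands. For the converse, it uses a polar decomposition and the functional calculus to build a $2\times 2$ operator matrix. Two long computations then show that this matrix is a conjugation.

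Later work offers a shorter route to the converse. Zhu and Li \cite[Thm.~2.1]{ZhuLi} proved that, for orthonormal families $\{x_j\}$ and $\{y_j\}$, there is a conjugation sending each $x_j$ to $y_j$ if and only if $\inner{x_j,y_k}=\inner{x_k,y_j}$ for all $j,k$. One can apply this with $y_j=Tx_j$, where $\{x_j\}$ is an orthonormal basis in which $A$ has a symmetric matrix. The difficulty then lies in the interpolation theorem, of which Amara \cite[Sect.~2]{Amara} has proved a generalization. Specialized to our setting, that argument defines a map on the span of the $x_j$ and $y_j$, shows that it is well defined and isometric, extends it by continuity, and checks that it is involutive. One must then add a conjugation on the orthogonal complement and verify that the result intertwines $T$ and $T^*$. This is the simplest earlier argument known to us.

The proof in Section \ref{SectionProof} has no map to extend and no conjugation axioms to verify for the converse. It produces an orthonormal basis of $\h$ in which the matrix of $T$ is visibly symmetric. It uses none of the results above, and it needs no square roots, operator matrices, or preliminary reductions.

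Two of its ingredients are borrowed. The first is the standard observation that the vectors $x+Cx$ form a real Hilbert space whenever $C$ is a conjugation (see \cite[Lem.~1]{CSOA} and \cite[Sect.~5]{Uhlmann}). Our point is that this space can be written down from $T$ and a conjugation for $A$, before $C$ is known to exist. The second is the map $CT$ used in the easier implication. It is the partial conjugation in the refined polar decomposition of Garcia and Putinar \cite[Thm.~2]{CSO2}, and we check the properties we need directly.

For completeness, we recall the application in \cite{CSPI} that motivated the theorem.

\begin{Corollary}[Garcia--Wogen]
A partial isometry $T\in B(\h)$ is complex symmetric if $\rank T\leq 2$ or if $\dim\h\leq 4$.
\end{Corollary}

\begin{proof}
All operators on spaces of dimension at most two are complex symmetric \cite[Ex.~6]{CSOA}, so Theorem \ref{TheoremMain} covers the case $\rank T\leq 2$. If $\dim\h\leq 4$ and $\rank T\geq 3$, then $\dim\ker T=\dim\ker T^*\leq 1$, and the result of \cite{SNCSO} quoted above applies.
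\end{proof}

\section{Partial isometries and the Gram--Schmidt process}

In finite dimensions, our proof is an algorithm. Suppose that $A$ is $K$-symmetric and that $x_1,\ldots,x_r$ is a basis of $\h_1$. Apply the Gram--Schmidt process to the vectors
\begin{equation}\label{eq-Recipe}
	x_j+TKx_j,\qquad i(x_j-TKx_j),\qquad j=1,\ldots,r,
\end{equation}
discarding any zero vectors that arise, and complete the output to an orthonormal basis of $\h$ in any way. The matrix of $T$ in this basis is symmetric. We illustrate this with an operator of rank two on $\C^4$, the case that \cite{SNCSO} left open.

\begin{Example}
Fix $0<\theta<\pi/2$ and consider the partial isometry
\begin{equation*}
	T(z_1,z_2,z_3,z_4)=(0,\,z_1\cos2\theta,\,z_1\sin2\theta,\,z_2).
\end{equation*}
Its compression $A(z_1,z_2)=(0,z_1\cos 2\theta)$ is $K$-symmetric for $K(z_1,z_2)=(\overline{z_2},\overline{z_1})$. Take $x_1,x_2$ to be the first two standard basis vectors. The four vectors \eqref{eq-Recipe} are already orthogonal, and they normalize to
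\begin{equation*}
	\tfrac{1}{\sqrt2}(1,0,0,1),\quad
	\tfrac{i}{\sqrt2}(1,0,0,-1),\quad
	(0,\cos\theta,\sin\theta,0),\quad
	i(0,\sin\theta,-\cos\theta,0).
\end{equation*}
In this basis, $T$ has the symmetric matrix
\begin{equation*}
	\frac{1}{\sqrt2}
	\begin{pmatrix}
		0&0&\cos\theta&i\sin\theta\\
		0&0&i\cos\theta&-\sin\theta\\
		\cos\theta&i\cos\theta&0&0\\
		i\sin\theta&-\sin\theta&0&0
	\end{pmatrix}.
\end{equation*}
\end{Example}

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

Note that $TP=T$, and that $A^*=T^*|_{\h_1}$ because $\ran T^*=\h_1$. Note also that every conjugation $K$ satisfies
\begin{equation}\label{eq-Flip}
	\inner{x,Ky}=\inner{y,Kx}.
\end{equation}

\noindent$(\Rightarrow)$
Suppose that $T$ is $C$-symmetric. For $x\in\h_1$, put $Kx=CTx=T^*Cx$. The first expression shows that $K$ is conjugate-linear and isometric, and the second shows that $K$ maps $\h_1$ into itself. Moreover,
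\begin{equation*}
	K^2x=(T^*C)(CT)x=x,\qquad KAx=CTPTx=CT^2x=T^*CTx=A^*Kx.
\end{equation*}
Thus $K$ is a conjugation on $\h_1$ and $A$ is $K$-symmetric.
\medskip

\noindent$(\Leftarrow)$
Suppose that $A$ is $K$-symmetric, and consider the real-linear subspace
\begin{equation*}
	\RR=\{x+TKx : x\in\h_1\}.
\end{equation*}
For $u\in\h$ and $x\in\h_1$, \eqref{eq-Flip} gives $\inner{u,TKx}=\inner{T^*u,Kx}=\inner{x,KT^*u}$. Hence
\begin{equation*}
	\Im\inner{u,\,x+TKx}=\Im\inner{Pu-KT^*u,\,x}.
\end{equation*}
Since $x$ ranges over the complex subspace $\h_1$, which contains $Pu-KT^*u$, we obtain
\begin{equation}\label{eq-Key}
	\inner{u,v}\in\R\ \text{ for all }v\in\RR
	\quad\Longleftrightarrow\quad
	T^*u=KPu.
\end{equation}

Each vector $u=y+TKy$ in $\RR$ satisfies the right-hand condition, because
\begin{equation*}
	T^*u=A^*y+Ky=K(AKy+y)=KPu.
\end{equation*}
The inner product is therefore real on $\RR$, and it makes the closure $\overline{\RR}$ a real Hilbert space. Choose an orthonormal basis of this real space and enlarge it to an orthonormal basis $\{e_n\}$ of $\h$.

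Each $e_n$ either lies in $\overline{\RR}$ or is orthogonal to it, so it satisfies the left-hand condition in \eqref{eq-Key}. Thus $T^*e_n=KPe_n$, and
\begin{equation*}
	\inner{Te_m,e_n}=\inner{Pe_m,T^*e_n}=\inner{Pe_m,KPe_n}.
\end{equation*}
By \eqref{eq-Flip}, this is symmetric in $m$ and $n$. In other words, $T$ is $C$-symmetric for the coordinate conjugation $C\sum a_ne_n=\sum\overline{a_n}e_n$, since $\inner{CTe_m,e_n}=\inner{e_n,Te_m}$ and $\inner{T^*Ce_m,e_n}=\inner{e_m,Te_n}$. \qed

\begin{Remark}
The relations $T^*e_n=KPe_n$ say that $CT=T^*C=KP$. This also recovers the existence part of the Zhu--Li theorem. Given orthonormal families with $\inner{x_j,y_k}=\inner{x_k,y_j}$, let $\h_1$ be the closed span of the $x_j$, and define $T$ and $K$ by $Tx_j=y_j$, $T|_{\h_1^\perp}=0$, and $Kx_j=x_j$. Then $A$ is $K$-symmetric, and $Cy_j=CTx_j=x_j$.
\end{Remark}

\end{document}
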